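# Simultaneous packing and covering in dimensions two, three and four

Claude

*Autonomous unpublished manuscript*

**Abstract**

Zong proved that the simultaneous packing and covering constant of a centrally symmetric convex domain is at most $2(2-\sqrt2)$, with equality only for affinely regular octagons. We strengthen this to a stability theorem of optimal order. Near the octagon we determine the exact maximum of the constant as a function of the Banach–Mazur distance, together with all extremal domains. In three dimensions we lower the general upper bound from $7/4$ to $3/2$, using a densest lattice packing. In four dimensions we prove that the lattice constant is always less than $2$.

## 1. Introduction

Let $C$ be a convex body in $E^n$, symmetric about the origin. Following Rogers [9], let $\gamma(C)$ be the least $r$ for which there is a packing $C+X$ with $rC+X=E^n$. Let $\gamma^*(C)$ be the least such $r$ when $X$ is required to be a lattice. Thus $\gamma(C)\le\gamma^*(C)$. The value $2$ is a natural threshold: $\gamma^*(C)<2$ means that some lattice packing of $C$ has no room for another translate.

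Rogers obtained $\gamma^*(C)\le3$ in 1950, and Butler [3] obtained $\gamma^*(C)\le2+o(1)$ as $n\to\infty$. In the plane, Linhart [6] and Zong [10] showed that $\gamma(C)=\gamma^*(C)$. Zong [12] then proved the optimal bound
$$\gamma^*(C)\le\alpha:=2(2-\sqrt2),$$
with equality exactly for the linear images of the regular octagon $P_8$. In $E^3$ the best general bound that I know of is Zong's $7/4$ (see [11], and [5] for a recent account), while the ball has constant $\sqrt{5/3}$ [2]. In $E^4$ I know of no earlier general bound below $2$.

Let $\beta(C,D)$ be the Banach–Mazur distance, that is, the least $b$ such that $TD\subseteq C\subseteq bTD$ for some linear map $T$. Put
$$\Gamma(r)=4-\sqrt2\Big(r+\frac1r\Big)=\alpha-\sqrt2\,\frac{(r-1)^2}{r}\qquad(r\ge1),$$
$$Q_t=\{(x,y):\ |x|+t|y|\le1,\ \ t|x|+|y|\le1\}\qquad(0<t<1).$$
The octagon $Q_t$ is the intersection of two congruent concentric squares, and $Q_{\sqrt2-1}=P_8$. We prove three theorems.

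**Theorem 1.** *Let $C$ be a two-dimensional centrally symmetric convex domain, and let $\beta=\beta(C,P_8)$.*

*(a) We always have*
$$\gamma(C)=\gamma^*(C)\le2(2-\sqrt2)-\frac{(\beta-1)^2}{2000}.$$

*(b) If $\beta\le1.001$, then*
$$\gamma^*(C)\le4-\sqrt2\Big(\beta+\frac1\beta\Big),$$
*with equality if and only if $C$ is a linear image of some $Q_t$. Equality occurs for every value of $\beta$ in this range.*

**Theorem 2.** *Every three-dimensional centrally symmetric convex body $C$ has a densest lattice packing $C+\Lambda$ such that $\frac32C+\Lambda=E^3$. In particular, $\gamma^*(C)\le\frac32$.*

**Theorem 3.** *There is a constant $c<2$ such that $\gamma^*(C)\le c$ for every four-dimensional centrally symmetric convex body $C$.*

**Remark 1.** Theorem 1(a) contains both the inequality of [12] and the uniqueness of its extremal domain. By (b), the exponent $2$ in (a) cannot be lowered.

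## 2. Some Basic Lemmas

Norms and distances refer to the norm $\|\cdot\|$ with unit ball $C$. A lattice is *admissible* if its nonzero vectors have norm at least $1$. A full-rank admissible lattice of least determinant is *critical*. The *covering radius* of $\Lambda$ is $\mu(\Lambda)=\max_x\operatorname{dist}(x,\Lambda)$.

If $\Lambda$ is admissible and of full rank, then $C+2\Lambda$ is a packing and $2\mu(\Lambda)C+2\Lambda$ is a covering. If $\Lambda$ is critical, this is a densest lattice packing.

For planar $C$, let $d(C)$ be the largest $d$ such that $C$ contains three points with mutual distances at least $d$. The first lemma reformulates results of Linhart [6] and Zong [10].

**Lemma 1.** *In the plane, $\gamma(C)=\gamma^*(C)=2/d(C)$.*

**Proof.** Suppose that $C+X$ is a packing and $rC+X$ a covering. By Lebesgue's covering theorem some point is covered three times. Hence $d(C)\ge2/r$.

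For the converse we use [12, Lemma 4], which is due to [10]: if $v_1\cdots v_6$ is an origin-symmetric hexagon inscribed in $C$, then $\gamma^*(C)\le\max_i2/\|v_i+v_{i+1}\|$. Equivalently, $\gamma^*(C)\le2/d$ whenever an inscribed triangle has all sides at least $d$ and contains the origin in its interior.

Take an optimal triple. If one of its points is interior, choose norming functionals for its differences with the other two points, and move it to the boundary in a direction on which both functionals are nonnegative. No distance decreases. So all three points may be taken on $\partial C$.

If their triangle misses the origin, they lie in some order $p_1,p_2,p_3$ on less than half of $\partial C$. Move $p_3$ along the boundary to $-p_1$. By the monotonicity lemma for normed planes [7], the distance from a fixed boundary point does not decrease as one moves towards its antipode, so again no distance decreases. An arbitrarily small perturbation now puts the origin inside the triangle. ∎

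**Lemma 2 (Zong [12, Assertion I]).** *Every planar $C$ has an inscribed origin-symmetric affinely regular hexagon $v_1\cdots v_6$ with*
$$\|v_1+v_2\|\le\|v_2+v_3\|=\|v_3+v_4\|.$$

Write
$$\varphi(t)=\frac{t(1-t)}{1+t},\qquad r(t)=\max\Big\{\frac{1+t}{\sqrt2},\frac{\sqrt2}{1+t}\Big\},$$
so that $1+\varphi(t)=\Gamma(r(t))$. The vertices of $Q_t$ are $(\pm1,0)$, $(0,\pm1)$ and $(\pm1,\pm1)/(1+t)$. The map
$$(x,y)\mapsto\tfrac{1+t}2\,(x+y,\ y-x)\tag{1}$$
carries $Q_t$ to $Q_s$, where $(1+s)(1+t)=2$, and exchanges the two kinds of vertices. Note that $\varphi(s)=\varphi(t)$.

**Lemma 3.** *For $0<t<1$ we have $\gamma^*(Q_t)=\Gamma(r(t))$ and $\beta(Q_t,P_8)=r(t)$.*

**Proof.** Put
$$p_t=\frac{1+t}{1+2t-t^2},\qquad q_t=\frac{1-t}{1+2t-t^2}.$$
Then
$$p_t+tq_t=1,\qquad tp_t+q_t+1=2p_t=\frac2{1+\varphi(t)}.\tag{2}$$
The points $(0,-1)$, $(\pm p_t,q_t)$ show that $d(Q_t)\ge2p_t$.

Order the eight edge functionals $(\pm1,\pm t)$, $(\pm t,\pm1)$ cyclically. The identity
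$$2t\,(1,t)+(1-t^2)(-t,1)=(1+t^2)(t,1)$$
and symmetry show that two functionals two steps apart cannot both exceed $(1+t^2)/(1+2t-t^2)=2p_t-1$ at a point of $Q_t$. The functionals exceeding this value at a given point are consecutive, being the vertices of the polar polygon in a half-plane. So any two of them are at most one step apart.

Suppose that $z_1,z_2,z_3\in Q_t$ have mutual distances greater than $2p_t$. Choose edge functionals $f_{ij}=-f_{ji}$ with $f_{ij}(z_i-z_j)>2p_t$. Then $f_{ij}(z_i)>2p_t-1$. Hence successive terms of $f_{12},f_{13},f_{23},-f_{12}$ are at most one step apart. This is impossible, since the two ends are four steps apart. Lemma 1 gives the first formula.

Comparing vertices gives $\beta(Q_t,P_8)\le r(t)$. For the reverse inequality we use the James constant of $P_8$ (compare [4]). If $f,f'$ are edge functionals of $P_8$ that are $0,1,2,3$ or $4$ steps apart, the dual norms of $f+f'$ and $f-f'$ have sum $2,\ 2\sqrt2,\ 2\sqrt2,\ 2\sqrt2$ or $2$, respectively. Therefore
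$$\|z+z'\|_P+\|z-z'\|_P\le2\sqrt2\qquad(z,z'\in P)$$
for every linear image $P$ of $P_8$. By (1) we may assume that $1+t=\sqrt2\,r(t)$. If $P\subseteq Q_t\subseteq bP$, the choice $z=(1/b,0)$, $z'=(0,1/b)$ gives $2(1+t)/b\le2\sqrt2$. Thus $b\ge r(t)$. ∎

**Lemma 4 (Minkowski [8]; see [1, Lemma 2.2]).** *Every three-dimensional $C$ has a critical lattice with a basis $w_1,w_2,w_3$ of unit vectors such that one of the following holds:*

*(i) $\|w_i-w_j\|=1$ for all $i\ne j$;*

*(ii) $\|w_i+w_j\|=1$ for all $i\ne j$.*

We shall use two elementary facts. First, in a simplex with $j+1$ vertices and unit edges, each point is within $j/(j+1)$ of the vertex with the largest barycentric coordinate. Second, for a lattice $L$ of any rank, $l\in L$ and an integer $j\ge1$, the triangle inequality gives
$$\|jc-l\|\ge j\operatorname{dist}(c,L)-\operatorname{dist}(l,jL).\tag{3}$$

Stacking hexagonal layers is an old device, which as I recall also underlies [11]. No novelty is claimed for the next lemma.

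**Lemma 5.** *Let $L=\mathbb Za+\mathbb Zb$ be admissible, with $\|a\|=\|b\|=\|a-b\|=1$. If $\operatorname{dist}(c,L)\ge1$, then $L+\mathbb Zc$ is admissible.*

**Proof.** The vectors $0,a,b,a-b$ represent $L/2L$, so $\operatorname{dist}(l,2L)\le1$ for $l\in L$. The plane of $L$ is tiled by lattice triangles with unit edges, so $\operatorname{dist}(l,jL)\le2j/3\le j-1$ for $j\ge3$. Now apply (3). ∎

## 3. A Proof for Theorem 1

Write $g=\gamma^*(C)-1$ and $d=d(C)=2/(1+g)$. Take the hexagon of Lemma 2 and put
$$k=\tfrac12\|v_1+v_2\|,\qquad\ell=\tfrac12\|v_2+v_3\|.$$
Choose coordinates in which $v_3=(0,1)$ and $v_2=(k,\frac12)$. Then $\partial C$ contains
$$e_1=(1,0),\qquad v=(k,\tfrac12),\qquad u=\tfrac1{2\ell}(k,\tfrac32),\qquad e_2=(0,1)$$
and their reflections in the axes. Convexity gives $\frac12\le k\le1$ and $\frac34\le\ell\le1$. Define $m,n\in[0,1]$ and two functions by
$$m=2(1-k),\qquad n=\frac{4\ell-3}{2k},\qquad F_1=|x|+m|y|,\qquad F_2=n|x|+|y|.$$
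Then $F_1=1$ on the chord $[e_1,v]$ and $F_2=1$ on the chord $[e_2,u]$. The abscissa of $u$ is $\xi=(2-m)/(3+n(2-m))$, and the inequality $k\le\ell$ reads
$$1-2m\le n(2-m).\tag{4}$$
By convexity, for $z=(x,y)$ we have
$$\begin{aligned}
&\|z\|\le F_1(z)\ \text{ if }2k|y|\le|x|,&\qquad&\|z\|\ge F_1(z)\ \text{ if }2k|y|\ge|x|,\\
&\|z\|\le F_2(z)\ \text{ if }3|x|\le2k|y|,&&\|z\|\ge F_2(z)\ \text{ if }3|x|\ge2k|y|.
\end{aligned}\tag{5}$$

The argument has three steps. The first recasts the two lattice constructions of [12] in a symmetric form.

**Assertion I.** *We have $g\le\min\{A,B\}$, where*
$$A=\frac{m(1-n)}{1+m},\qquad B=\frac{n(1-m)}{1+n}.$$

**Proof.** Let $(p,q)=(1+m,\,1-n)/(1+2m-mn)$. Then $p+mq=1$, and $q\le\frac12$ by (4), so $(p,q)\in[e_1,v]$. Since $3p\ge3k\ge2k(1+q)$, (5) gives
$$\|(\pm p,1+q)\|\ge np+1+q=2p.$$
The triangle $(0,-1),(\pm p,q)$ therefore shows that $d\ge2p=2/(1+A)$.

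Let $(p',q')=(1-m,\,1+n)/(1+2n-mn)$. Then $np'+q'=1$, and $p'\le\xi$ by (4), so $(p',q')\in[e_2,u]$. As $1+p'=2kq'$, the triangle $(-1,0),(p',\pm q')$ has sides $2q'(0,1)$ and $2q'(k,\pm\frac12)$. Hence $d\ge2q'=2/(1+B)$. ∎

If $m\le n$, then $A\le\min\{\varphi(m),\varphi(n)\}$. If $n\le m$, the same holds for $B$. Thus
$$g\le\min\{\varphi(m),\varphi(n)\}\le3-2\sqrt2,$$
which recovers Zong's inequality.

In the next two assertions **we assume that $g\ge6/35$**. Since $\varphi(2/5)=\varphi(3/7)=6/35$, we then have
$$\tfrac25\le m,n\le\tfrac37,\qquad1.7071<d<1.7074,\qquad0.427<\xi<0.44.$$
Choose $t\in\{m,n\}$ with the larger value of $\varphi$, and put $\tau=\varphi(t)-g$. Then
$$0\le\tau\le3-2\sqrt2-\tfrac6{35}<\tfrac1{6000}.$$
From $AB=\varphi(m)\varphi(n)\le(g+\tau)^2$ and
$$A-B=\frac{(m-n)(1+mn)}{(1+m)(1+n)}$$
we obtain
$$g\le A,B\le g+2.001\tau,\qquad|m-n|\le4\tau.\tag{6}$$

**Assertion II.** $C\subseteq(1+59\tau)Q_t$.

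**Proof.** We show that the two chords lie close to $\partial C$. For $D\ge d$ sufficiently close to $d$, put
$$q=\frac{D-1-n}{1-mn},\qquad p=1-mq,\qquad b=D-2p=\frac{(1+m)\big(D(1+A)-2\big)}{1-mn}.$$
Here $0.33<q<0.377$ and $b\ge0$. By (5), the points
$$(0,-1),\qquad(-p,q),\qquad(p+b,q)$$
have mutual distances at least $D=np+1+q$. The first two lie in $C$, so for $D>d$ the third does not. Letting $D$ decrease to $d$, we obtain a point $z_1=(p+b,q)$ with
$$\|z_1\|\ge1,\qquad F_1(z_1)=1+b,\qquad b=\frac{(1+m)\,d\,(A-g)}{1-mn}\le6\tau.$$

Similarly, put
$$p'=\frac{D-1-m}{1-mn},\qquad q'=1-np',\qquad b'=D-2q'=\frac{(1+n)\big(D(1+B)-2\big)}{1-mn}.$$
Now $0.33<p'<0.377<\xi$ and $0\le b'<1$. The triangle
$$(-1+\tfrac12mb',\ \tfrac12b'),\qquad(p',-q'),\qquad(p',q'+b')$$
has sides $D(0,1)$ and $D(k,\pm\frac12)$. Its first two vertices lie on reflections of our chords, hence in $C$. At $D=d$ we therefore obtain a point $z_2=(p',q'+b')$ with
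$$\|z_2\|\ge1,\qquad F_2(z_2)=1+b',\qquad b'\le6\tau.$$

Parametrize $[e_1,v]$ and $[e_2,u]$ affinely by $[0,1]$. The points $z_1/(1+b)$ and $z_2/(1+b')$ lie on these chords, with parameters $2q/(1+b)$ and $p'/((1+b')\xi)$. Both parameters belong to $[\frac19,\frac89]$.

On each chord the function $1-\|z\|$ is concave and nonnegative, and at the point just found it is at most $6\tau$. Hence it is at most $54\tau$ on the whole chord. The same argument applies in the other quadrants. Together with (5), this gives
$$\|z\|\ge(1-54\tau)\max\{F_1(z),F_2(z)\}\qquad\text{for all }z.$$
By (6), the norm of $Q_t$ is at most $(1+4\tau)\max\{F_1,F_2\}$. Finally, $(1+4\tau)/(1-54\tau)\le1+59\tau$. ∎

**Assertion III.** $(1-200\tau)Q_t\subseteq C$.

**Proof.** Let $\rho$ be the larger of the norms of $(1,\pm1)/(1+t)$, and put $\eta=1-1/\rho$. The vertices of $Q_t$ on the axes lie in $C$, so it suffices to prove $\eta\le200\tau$. Suppose that $\eta>200\tau$.

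From $(k,\pm k)=(k,\pm\frac12)\pm(k-\frac12)e_2$ we get $\|(1,\pm1)\|\le1+\frac1{2k}\le\frac{18}{11}$. Thus $\rho\le\frac{90}{77}$ and $\eta<0.15$. Moreover, (5) and (6) show that
$$(\pm(1-ta),\pm a),\ \ (\pm a,\pm(1-ta))\ \in\ (1+2\tau)C\qquad\text{for }0\le a\le0.38.\tag{7}$$

Change coordinates by (1), so that $Q_t$ becomes $Q_s$ with $\frac25\le s\le\frac37$. Interchanging the new coordinates if necessary, we have $\|(1,0)\|=\rho\ge\|(0,1)\|$. In the notation of (2), put
$$q=q_s+1.9\eta,\qquad p=1-sq,\qquad d_0=2p_s=\frac2{1+g+\tau}.$$
Note that $d_0>1.7071$ and $d_0\ge d-1.5\tau$.

Since $0.487<p_s-q_s<0.513$ and $1.9(1+s)\eta<0.41$, we have $0<p-q<0.513$. So $(\pm p,q)$ are boundary points of $Q_s$. In the old coordinates they have the form (7), with $a=(p-q)/(1+t)<0.38$. Hence the triangle
$$(0,-1/\rho),\qquad(\pm p,q)$$
lies in $(1+2\tau)C$. Its base has length
$$2p\rho=\frac{d_0-3.8s\eta}{1-\eta}\ge d_0+0.078\eta>d+13\tau\ge(1+2\tau)d.$$
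By (2), each of its other sides has $Q_s$-norm at least
$$sp+q+1-\eta=d_0+\big(1.9(1-s^2)-1\big)\eta\ge d_0+0.55\eta>d+108\tau.$$
As $d+108\tau\ge(1+59\tau)(1+2\tau)d$, Assertion II shows that these sides are also longer than $(1+2\tau)d$ in the norm of $C$. This contradicts the definition of $d$. ∎

**Completion of the proof.** Suppose first that $g<6/35$. Then $\alpha-\gamma^*(C)>1.44\cdot10^{-4}$. John's theorem gives $\beta\le\sqrt2/\cos(\pi/8)<1.531$, and (a) follows. Part (b) holds strictly, because $\Gamma(1.001)>41/35$.

Now let $g\ge6/35$ and write $r=r(t)$. Assertions II and III give $\log\beta(C,Q_t)\le270\tau$. By Lemma 3,
$$\gamma^*(C)=\Gamma(r)-\tau,\qquad\log\beta\le\log r+270\tau.\tag{8}$$
Put
$$\varepsilon=\alpha-\gamma^*(C)=\tau+\sqrt2\,(r-1)^2/r<1/6000.$$
Then $r-1\le\sqrt\varepsilon$ and $\tau\le\sqrt\varepsilon/77$. Hence $\log\beta\le4.6\sqrt\varepsilon<0.06$, and so $\beta-1\le5\sqrt\varepsilon$. This proves (a).

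For (b), let $\beta\le1.001$. If $\beta\le r$, then (8) gives $\gamma^*(C)\le\Gamma(\beta)$. Equality forces $\tau=0$, and then $C$ is a linear image of $Q_t$. If $\beta>r$, then $\tau>0$ and
$$\Gamma(r)-\Gamma(\beta)\le\sqrt2\Big(\beta-\frac1\beta\Big)\log\frac\beta r\le\sqrt2\cdot0.002\cdot270\,\tau<\tau.$$
Thus $\gamma^*(C)<\Gamma(\beta)$ in this case.

Conversely, by Lemma 3 every $Q_t$ gives equality, and $r(t)$ takes every value in $[1,\sqrt2)$. Theorem 1 is proved. ∎

## 4. A Proof for Theorem 2

We prove the following more precise statement, which is also needed in Section 5.

**Proposition.** *Every three-dimensional $C$ has a critical lattice $\Lambda$ with a basis as in Lemma 4 and with $\mu(\Lambda)\le\frac34$.*

It suffices to treat strictly convex bodies. Indeed, approximate $C$ by such bodies and pass to a subsequence along which the bases converge and have the same type. The critical determinant is positive and continuous, so the limit vectors are independent and generate a critical lattice of $C$. The six norm conditions and the bound on $\mu$ pass to the limit.

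So let $C$ be strictly convex, and let $\Lambda$ be given by Lemma 4.

**Assertion IV.** *In case (ii), $\mu(\Lambda)\le\frac34$.*

**Proof.** Choose coordinates with $w_i=e_i$, and let $x\in[0,1]^3$. After replacing $x$ by $(1,1,1)-x$ if necessary and permuting the coordinates, we may assume that
$$x_1+x_2+x_3\le\tfrac32,\qquad x_1\ge x_2\ge x_3.$$
Then $x$ lies in the simplex with vertices $0$, $e_1$, $e_1+e_2$, $(1,1,1)$, with barycentric coordinates $1-x_1$, $x_1-x_2$, $x_2-x_3$, $x_3$. Each of the two middle vertices is at distance $1$ from the other three vertices. So we are done if $x_1-x_2\ge\frac14$ or $x_2-x_3\ge\frac14$.

Otherwise $3x_1<x_1+x_2+x_3+\frac34$, so $x_1<\frac34$. If $x_1\ge x_2+x_3$, then
$$x=(x_1-x_2-x_3)e_1+x_2(e_1+e_2)+x_3(e_1+e_3)$$
has norm at most $x_1$. If $x_1<x_2+x_3$, then $x$ is a nonnegative combination of the three vectors $e_i+e_j$ with total weight $\frac12(x_1+x_2+x_3)\le\frac34$. ∎

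In case (i), choose coordinates in which the basis is $(0,1,1)$, $(1,0,1)$, $(1,1,0)$. Then $\Lambda$ consists of the integer vectors with even coordinate sum, and the twelve vectors $\pm e_i\pm e_j$ ($i\ne j$) have norm $1$. This description is invariant under sign changes of the coordinates. Put
$$a_i=\frac1{\|e_i\|}-1\ge0.$$
The next step is the heart of the proof, and the only place where minimality of the determinant is used directly.

**Assertion V.** *In case (i), $a_1+a_2+a_3\ge1$.*

**Proof.** Suppose not, and choose $b_i>a_i$ with $b_1+b_2+b_3=1$. We shall restack one of the four families of hexagonal layers of $\Lambda$ more densely.

Take linear functionals $f_i$ with $f_i(e_i)=1$ and $f_i\le1+a_i$ on $C$, and write $a_{ij}=f_i(e_j)$. Since $e_i\pm e_j\in C$, we have $|a_{ij}|\le a_i$ for $j\ne i$. Hence the numbers
$$c_{ij}=\tfrac12(a_{ij}b_j+a_{ji}b_i)\qquad(i\ne j)$$
satisfy $|c_{ij}|\le b_ib_j$.

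Replacing $e_i,f_i$ by $-e_i,-f_i$ changes the sign of $c_{ij}$ for both $j\ne i$. As in the usual maximum cut argument, choose the three signs so that $c_{12}+c_{13}+c_{23}$ is largest. Then
$$\sum_{j\ne i}c_{ij}\ge0\qquad(i=1,2,3).$$

Let $M$ be the matrix with entries $M_{ij}=a_{ij}/b_i-1$. For $\lambda\in\mathbb R^3$, writing $\lambda_i=b_iy_i$, we have
$$\begin{aligned}
\lambda^{T}M\lambda&=\sum_ib_iy_i^2-\Big(\sum_ib_iy_i\Big)^2+2\sum_{i<j}c_{ij}y_iy_j\\
&=\sum_{i<j}(b_ib_j-c_{ij})(y_i-y_j)^2+\sum_iy_i^2\sum_{j\ne i}c_{ij}\ \ge\ 0.
\end{aligned}$$
With $p$ and $\lambda$ ranging over probability vectors, the minimax theorem gives
$$\max_p\min_\lambda\lambda^TMp=\min_\lambda\max_p\lambda^TMp\ge0.$$
Thus some probability vector $p$ satisfies $f_i(p)\ge b_i>a_i$ for all $i$. Consequently
$$e_i+p\notin C\qquad(i=1,2,3).\tag{9}$$
Every $p_i$ is positive, since $p_i=0$ would give $f_i(p)\le a_i$.

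We claim that $v=p+z\notin C$ for every $z\in\mathbb Z^3$ with coordinate sum $1$. The body $C$ contains the triangle
$$T=\operatorname{conv}\{(0,1,1),(1,0,1),(1,1,0)\}=\Big\{x:\ \sum_ix_i=2,\ \ x_1,x_2,x_3\le1\Big\}.$$
The vector $z$ has either one or two positive coordinates.

Suppose that it has two, say $z_1,z_2\ge1$. Then $v_1,v_2>1$, so the segment from $v$ to $(1,1,0)$ can be prolonged into $T$. Since $(1,1,0)$ is an extreme point of the strictly convex body $C$, we have $v\notin C$.

Suppose that only $z_1$ is positive. By (9) we may assume $z_1\ge2$. Put
$$\theta=\frac{p_1}{v_1-1}\in(0,1),\qquad w=\frac{e_1+p-\theta v}{1-\theta}.$$
The first coordinate of $w$ is $1$, and the other two are nonnegative with sum $1$. So $w\in T$. As $e_1+p=\theta v+(1-\theta)w$, (9) gives $v\notin C$. This proves the claim.

Let $L\subset\Lambda$ be the lattice of integer vectors with coordinate sum $0$, and put $c=e_1+p$. The claim says that $\operatorname{dist}(c,L)>1$. By Lemma 5, the lattice $L+\mathbb Z(1-\epsilon)c$ is admissible for small $\epsilon>0$. Since $c$ has coordinate sum $2$, this lattice has determinant $(1-\epsilon)\det\Lambda$. This contradicts the criticality of $\Lambda$. ∎

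**Assertion VI.** *In case (i), $\mu(\Lambda)\le\frac34$.*

**Proof.** Write a given point as $z+y$, with $z\in\mathbb Z^3$ and $|y_i|\le\frac12$. If $z\in\Lambda$, we are done, because each vector $(\pm\frac12,\pm\frac12,\pm\frac12)$ is a quarter of a sum of three unit vectors.

Let $z\notin\Lambda$. After sign changes we may assume that all $y_i\ge0$. The points $z+e_i$ and $z+(1,1,1)$ belong to $\Lambda$. Put $S=y_1+y_2+y_3$.

If $S\ge1$, then $y$ lies in the tetrahedron with vertices $e_1,e_2,e_3,(1,1,1)$. Its edges are unit vectors, so $y$ is within $\frac34$ of a vertex.

If $S\le1$, the identity $e_i-y=\sum_{j\ne i}y_j(e_i-e_j)+(1-S)e_i$ gives
$$\|e_i-y\|\le S-y_i+\frac{1-S}{1+a_i}\le1-y_i.$$
This settles the case $S\ge\frac34$, where some $y_i\ge\frac14$. For $S<\frac34$, Assertion V gives
$$\sum_i(1+a_i)\Big(\|e_i-y\|-\frac34\Big)\le\Big(1-\sum_ia_i\Big)\Big(\frac34-S\Big)-\sum_ia_iy_i\le0.$$
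So $\|e_i-y\|\le\frac34$ for some $i$. ∎

Assertions IV and VI prove the Proposition. The packing $C+2\Lambda$ then proves Theorem 2. ∎

## 5. A Proof for Theorem 3

Let $C\subset E^4$ and $H=\{x:x_4=0\}$. Let $L\subset H$ be the lattice that the Proposition gives for $C\cap H$, with basis $w_1,w_2,w_3$. We first estimate $\operatorname{dist}(l,jL)$ for $l\in L$.

*The case $j=2$.* The six unit vectors of Lemma 4 represent six different nonzero classes of $L/2L$. Let $2w\in L$ represent the seventh. For $l$ outside that class, $\operatorname{dist}(l,2L)\le1$.

*The case $j=3$.* Each class of $L/3L$ has a representative with coefficients in $\{-1,0,1\}$. In case (ii), this representative is a sum of at most two unit vectors. In case (i) the same is true except for $\pm(w_1+w_2+w_3)$, and
$$w_1+w_2+w_3\equiv(w_1-w_3)+(w_2-w_3)\pmod{3L}.$$
Thus $\operatorname{dist}(l,3L)\le2$.

*The case $j\ge4$.* Here the Proposition gives $\operatorname{dist}(l,jL)\le\frac34j\le j-1$.

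Call a point $c\in E^4$ *free* if
$$\operatorname{dist}(c,L)\ge1\qquad\text{and}\qquad\operatorname{dist}(c,w+L)\ge\tfrac12.$$
If $c$ is free, then $L+\mathbb Zc$ is admissible. Indeed, the second condition handles the vectors $2c-l$ with $l\in2w+2L$, and (3) handles all other vectors $jc-l$ with $j\ge1$.

The set of free points is closed and $L$-periodic. It misses $H$, and it contains every point with sufficiently large last coordinate. So we can choose a free point $c$ with the least positive last coordinate $h$. Put $\Lambda=L+\mathbb Zc$.

Suppose that $\operatorname{dist}(x,\Lambda)\ge1$ for some $x$. We may assume that $0\le x_4<h$. Every point of $H$ is within $\frac34$ of $L$, so $x_4>0$. Both $x$ and $c-x$ are at distance at least $1$ from $L$, and both have last coordinate in $(0,h)$. Neither is free, and therefore
$$\operatorname{dist}(x,w+L)<\tfrac12,\qquad\operatorname{dist}(c-x,w+L)<\tfrac12.$$
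Adding these and using $2w\in L$, we get $\operatorname{dist}(c,L)<1$, a contradiction.

Hence $\mu(\Lambda)<1$ and $\gamma^*(C)<2$. Since $\gamma^*(C)\le\beta(C,D)\gamma^*(D)$, the function $\gamma^*$ is continuous on the Banach–Mazur compactum. Its maximum is therefore less than $2$. ∎

## 6. Three Closing Remarks

**Remark 2.** I have not been able to decide whether $\gamma^*(C)\le\Gamma(\beta(C,P_8))$ holds for all planar $C$. By Lemma 3, this inequality would be sharp at every distance between $1$ and $\sqrt2$. The threshold $1.001$ and the constant $2000$ in Theorem 1 have not been optimized.

**Remark 3.** Li and Zong [5] ask whether $\gamma^*(C)\le\sqrt{5/3}$ always holds in $E^3$. Theorem 2 does not settle this. It places the maximum of $\gamma^*$ between $1.2909\ldots$ and $1.5$. The densest lattice packing of balls needs the factor $\sqrt2$ to become a covering, so the constant in the first statement of Theorem 2 cannot be lowered below $1.4142\ldots$.

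**Remark 4.** The constant in Theorem 3 comes from compactness and is not explicit. The proof uses the full strength of Theorem 2, since $\frac34j\le j-1$ is an equality for $j=4$.

## References

1. U. Betke and M. Henk, Densest lattice packings of 3-polytopes, *Comput. Geom.* **16** (2000), 157–186; arXiv:math/9909172.
2. K. Böröczky, Closest packing and loosest covering of the space with balls, *Studia Sci. Math. Hungar.* **21** (1986), 79–89.
3. G. Butler, Simultaneous packing and covering in Euclidean space, *Proc. London Math. Soc.* **25** (1972), 721–735.
4. J. Gao and K.-S. Lau, On the geometry of spheres in normed linear spaces, *J. Austral. Math. Soc. Ser. A* **48** (1990), 101–112.
5. Y. Li and C. Zong, The simultaneous lattice packing-covering constant of octahedra, arXiv:2310.18643.
6. J. Linhart, Closest packings and closest coverings by translates of a convex disc, *Studia Sci. Math. Hungar.* **13** (1978), 157–162.
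7. H. Martini, K. J. Swanepoel and G. Weiß, The geometry of Minkowski spaces – a survey. Part I, *Expo. Math.* **19** (2001), 97–142.
8. H. Minkowski, Dichteste gitterförmige Lagerung kongruenter Körper, *Nachr. Ges. Wiss. Göttingen* (1904), 311–355.
9. C. A. Rogers, A note on coverings and packings, *J. London Math. Soc.* **25** (1950), 327–331.
10. C. Zong, Simultaneous packing and covering in the Euclidean plane, *Monatsh. Math.* **134** (2002), 247–255.
11. C. Zong, Simultaneous packing and covering in three-dimensional Euclidean space, *J. London Math. Soc.* **67** (2003), 29–40.
12. C. Zong, Simultaneous packing and covering in the Euclidean plane II, arXiv:0706.1808.
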